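\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}{\mathrm e}

\begin{document}

\title[Localization at all frequencies]{Anderson localization at all frequencies in graph-like planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $-\rho^{-1}\Delta$ with Dirichlet conditions in a periodic planar domain, where $\rho$ takes independent, identically distributed values on the period cells. For every law with a density of bounded variation and compact support in $(0,\infty)$, we construct a connected graph-like domain with smooth boundary in which the whole spectrum is almost surely pure point. The spectrum contains a half-line, and all eigenfunctions decay exponentially at a prescribed rate. The domain can be a waveguide, or the plane with a lattice of disjoint obstacles removed. Thin edges decouple its cells at bounded frequencies, and half-ellipses with small windows do so uniformly at high frequencies.
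\end{abstract}

\maketitle

\section{Introduction}

Disorder can stop the propagation of waves. Anderson found this effect in 1958 \cite{An}, and physicists have long expected that in two dimensions it acts at all energies, for electrons \cite{AALR} as well as for classical waves \cite{JSS}. Complete localization, meaning that the entire spectrum is pure point, is a theorem on the line \cite{GMP,DSS}. It also holds on lattices of any dimension when the disorder is strong \cite{FS,DK,AM}. The lattice proofs use the fact that the kinetic energy is bounded, so that the disorder can dominate it on the whole spectrum.

For partial differential operators this is no longer so, and the known results cover only parts of the spectrum. Random Schr\"odinger operators are localized near spectral edges and, at strong disorder, in a bounded interval \cite{CH,GK1,BK,AENSS,GK2}. Acoustic and electromagnetic waves are localized near the edges of a gap \cite{FK1,FK2}. For random waveguides the results concern the bottom of the spectrum \cite{KS,BV}, and even for metric graphs over $\Z^2$ they concern spectral edges \cite{EHS,KP}. In a constant magnetic field, dynamical localization provably fails near each Landau level \cite{GKS}. It is thus natural to ask whether independent bounded disorder can localize a wave equation in two space dimensions at all frequencies. Leaving aside models which fall into disconnected pieces or separate into one-dimensional problems, we know of no example in which even a half-line is proved to be filled with pure point spectrum.

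The purpose of this paper is to answer this question affirmatively. We consider the equation
\[
 -\Delta\psi=\lambda\rho_\omega\psi\quad\text{in }\Omega,\qquad \psi=0\quad\text{on }\partial\Omega,
\]
where $\Omega\subset\R^2$ is periodic and $\rho_\omega$ is a random checkerboard. It describes sound among soft obstacles, and TM polarized light among perfectly conducting rods in a medium of permittivity $\rho_\omega$. Given the law of $\rho_\omega$, whose contrast may be as weak as we like, we find a smooth connected $\Omega$ for which the spectrum is almost surely pure point. The localization length is bounded uniformly in $\lambda$ and can be made arbitrarily small.

Our starting point is the work of Exner and Post \cite{EP} on graph-like manifolds. They show that such a manifold decouples into its pieces when the edges become thin while the vertex regions stay large. Their proofs compare eigenvalues through the min-max principle, using transition operators which project onto the relevant modes and correct the result by cut-off functions near the junctions. They also observe that the convergence cannot be uniform in the spectral parameter \cite[Remark~9.1]{EP}. Indeed, an edge of fixed width carries more and more propagating modes as the frequency grows.

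We obtain a uniform decoupling by placing on each edge a half-ellipse with small windows, which we call a valve. The shape comes from Penrose's unilluminable room and the Livshits billiard \cite{Ra,Ca}; Fulling and Kuchment \cite{FuK} used it to construct smooth domains with equal length spectra and different eigenvalues. The property of rays behind these examples is not enough for us, since waves do cross the valve by diffraction. Our main estimate says that this leakage is small in trace norm, uniformly at high frequency. A min-max comparison then turns the trace norm bound into the input of a multiscale analysis whose constants do not depend on the frequency. The last part of the proof adapts known tools: a Birman--Schwinger reduction as in \cite{Kl}, the induction on scales of \cite{FS,DK}, and spectral averaging \cite{SW,DLS,CH}.

We stress that the domain is designed for the purpose and depends on the law of the disorder. We do not prove the two-dimensional localization conjecture in the whole plane or for general obstacles.

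The paper is organized as follows. Section~\ref{sec:prelim} introduces the operator and the eigenvalue comparison (Lemma~\ref{lem:compare}). In Section~\ref{sec:domain} we define the domains and state the main result, Theorem~\ref{thm:main}. The decoupling is proved in Section~\ref{sec:low} for bounded frequencies and in Section~\ref{sec:high} for high ones. Section~\ref{sec:loc} derives localization from it, and Section~\ref{sec:appl} contains applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{The random operator}
Let $\nu\in\{1,2\}$. We regard $\Z^1$ as $\Z\times\{0\}$, write $|j|$ for the maximum norm of $j\in\Z^\nu$, and put $Q_j:=100j+[-50,50)^2$. The period $100$ merely leaves room for the construction. Throughout, $\Omega\subset\R^2$ is an open set invariant under $100\Z^\nu$ which avoids the unit disc centred at $(30,30)$. If $\nu=1$, we also assume $\Omega\subset\R\times(-25,25)$.

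Let $H\ge0$ be the Dirichlet Laplacian in $L^2(\Omega)$, and let $P_j$ be multiplication by the indicator of $Q_j$. The Poincar\'e inequality in each square gives $H\ge\lambda_0$ with an absolute constant $\lambda_0>0$.

Let $\omega_j$, $j\in\Z^\nu$, be independent random variables with a common density $p$. We assume that $p$ has bounded variation and compact support in $(0,\infty)$. For instance, $\omega_j$ may be uniform on a short interval. We set
\[
 \rho_\omega:=\sum_j\omega_jP_j,\qquad H_\omega:=\rho_\omega^{-1}H .
\]
The operator $H_\omega$ is self-adjoint in $L^2(\Omega,\rho_\omega\,dz)$, and it is bounded below by $\lambda_*:=\lambda_0/\max\operatorname{supp}p$.

For $k\ge1$ we write $T=T_k:=(H+k^2)^{-1}$. Then $\|T\|\le k^{-2}$ and $\|\nabla T\|\le k^{-1}$. The symbol $\|\cdot\|_q$ denotes a Schatten norm. The letter $C$ denotes absolute constants, and a subscript indicates what a constant may depend on. None of the constants in Sections~\ref{sec:low} and~\ref{sec:high} depends on $\Omega$.

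\subsection{General estimates}

\begin{lem}\label{lem:heat}
For $k\ge1$, every measurable $N\subset\Omega$ and $|l-l'|\ge2$ we have
\begin{align}
 \|1_NT^{2/3}\|_2&\le C|N|^{1/2},\label{eq:HS}\\
 \|P_lTP_{l'}\|_1&\le C\eu^{-k|l-l'|/2}.\label{eq:tail}
\end{align}
\end{lem}

\begin{proof}
The Dirichlet heat kernel is dominated by the free one. Hence the diagonal of the kernel of $T^{4/3}$ is at most $C\int_0^\infty t^{-2/3}\eu^{-t}dt$, which gives \eqref{eq:HS}.

Let $d\ge|l-l'|$ be the distance between $Q_l$ and $Q_{l'}$, and let $N$ consist of the points at distance at least $d/2$ from $Q_l$. Write
\[
 P_l\eu^{-tH}P_{l'}=P_l\eu^{-tH/2}(1_N+1_{N^c})\eu^{-tH/2}P_{l'}.
\]
Estimating each term by a product of two Hilbert--Schmidt norms, we obtain $\|P_l\eu^{-tH}P_{l'}\|_1\le Ct^{-1}\eu^{-d^2/8t}$. Integration against $\eu^{-k^2t}dt$ gives \eqref{eq:tail}.
\end{proof}

By \eqref{eq:HS}, the operator $\langle z\rangle^{-2}(H_\omega+1)^{-1}$ is Hilbert--Schmidt. The theorem on generalized eigenfunctions \cite{Be,KKS} therefore applies. It states that, for all $\lambda$ outside a set with zero spectral projection, there is $\psi\ne0$ with $\langle z\rangle^{-2}\psi\in L^2(\Omega)$ such that
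\begin{equation}\label{eq:gen}
 \langle\psi,(H-\lambda\rho_\omega)g\rangle=0
\end{equation}
for all $g\in\dom H$ with $\langle z\rangle^2g,\ \langle z\rangle^2Hg\in L^2(\Omega)$.

\subsection{Comparison of eigenvalues}
The next consequence of the min-max principle plays the part that Lemma~2.1 plays in \cite{EP}. It measures a perturbation by its trace and is therefore insensitive to the number of eigenvalues involved. It is a form of Wegner's estimate \cite{We}, related to the weak $L^1$ bounds of \cite{AENSS}.

\begin{lem}\label{lem:compare}
Let $\mathcal H=\bigoplus_{j\in R}\mathcal H_j$ be an infinite-dimensional Hilbert space, with $R$ finite. Let $Z_0$ be compact and self-adjoint, and let $S\ge0$ be of trace class. Suppose that $\beta_j$, $j\in R$, are independent positive random variables with a compactly supported density $\tilde p$ of total variation $\Var\tilde p$. Put $Z:=\bigoplus_j\beta_j-Z_0$. Then for $t>0$
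\[
 \Prob\bigl\{Z\text{ is not invertible, or }\|S^{1/2}Z^{-1}S^{1/2}\|\ge t\bigr\}
 \le\frac{2|R|\,\Var\tilde p\;\tr S}{t}.
\]
\end{lem}

\begin{proof}
Denote by $\mu_1\le\mu_2\le\dots$ the min-max values of a bounded self-adjoint operator, and put $\mu_i^\pm:=\mu_i(Z\pm S/t)$. On the event in question, $Z-\sigma S$ has a kernel for some real $\sigma$ with $|\sigma|\le1/t$. Indeed, if $Z$ is not invertible we take $\sigma=0$. Otherwise $S^{1/2}Z^{-1}S^{1/2}$ has an eigenvector $f$ with an eigenvalue $1/\sigma$ of modulus at least $t$, and $Z^{-1}S^{1/2}f$ lies in the kernel. The essential spectrum of $Z-\sigma S$ is positive, so $0$ is one of its min-max values. Thus $\beta$ belongs to
\[
 \mathcal B:=\{\beta\in\R^R\mid \mu_i^-\le0\le\mu_i^+\text{ for some }i\}.
\]

The sum of the first $n$ min-max values of an operator is the infimum of its traces over $n$-dimensional subspaces. Hence $\sum_i(\mu_i^+-\mu_i^-)\le2\tr S/t$. Replacing $\beta$ by $\beta+\tau(1,\dots,1)$ adds $\tau$ to all $\mu_i^\pm$. Each line of this direction therefore meets $\mathcal B$ in a set of $\tau$-measure at most $2\tr S/t$.

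If $\tilde p$ is smooth, the joint density $\Phi$ is bounded on each line by $\int|\partial_\tau\Phi|\,d\tau$, and $\int_{\R^R}|\partial_\tau\Phi|\le|R|\Var\tilde p$. The claim follows by Fubini's theorem. The resulting bound on $\int_{\mathcal B}\Phi$ extends to general $\tilde p$ by mollification.
\end{proof}

\section{Graph-like domains}\label{sec:domain}

\subsection{Definition of the domains}
The model valve is the half-ellipse
\[
 V:=\{(\cosh u\cos v,\ \sinh u\sin v)\mid 0<u<1,\ 0<v<\pi\}
\]
with foci $(\pm1,0)$. For $0<\eps\le1/200$ we mark on its flat side the \emph{windows}
\[
 \Gamma_+:=\{u=0,\ |v-\pi/2|\le\eps\},\qquad
 \Gamma_-:=\{1-\eps\le u\le1,\ v\in\{0,\pi\}\}.
\]
Thus $\Gamma_+$ is a short segment between the foci, and $\Gamma_-$ consists of two short segments ending at the corners.

We say that $\Omega$ is of \emph{type $(\eps,\eta)$} if the following conditions hold.
\begin{enumerate}
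\item For each edge $e=\{j,j'\}$ of $\Z^\nu$, the set $\Omega$ contains a congruent copy $V_e$ of $V$ which lies in $Q_j$ or in $Q_{j'}$. The closures of the $V_e$ are disjoint, and $\partial V_e\cap\Omega$ is contained in the windows $\Gamma_{e,+}\cup\Gamma_{e,-}$ of $V_e$.
\item The set $\Omega\setminus\bigcup_eV_e$ is a disjoint union of relatively closed \emph{vertex regions} $X_j\subset\bigcup_{|l-j|\le1}Q_l$. For $e=\{j,j'\}$, one of the sets $\Gamma_{e,\pm}\cap\Omega$ lies in $X_j$ and the other in $X_{j'}$.
\item The part of $\Omega\cap Q_0$ within distance $1$ of $\partial Q_0$ has area at most $\eta$.
\end{enumerate}

\begin{exmp}\label{ex:smooth}
\textbf{Smooth domains of every type.} We first enclose $V$ in a channel with two walls. The first wall comes from below to the right corner of $V$ and follows the elliptic arc to the left corner. It continues below the axis, turns back, and merges with the axis inside the left part of $\Gamma_-$. It then follows the axis and leaves it downwards inside $\Gamma_+$. The second wall comes from below and merges with the axis further to the right in $\Gamma_+$. It follows the axis and leaves it downwards inside the right part of $\Gamma_-$. All transitions can be made $C^\infty$. The region between the walls is diffeomorphic to a strip and has two legs pointing downwards.

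Now take a smooth periodic neighbourhood of the graph $100\Z^\nu$ whose edges are straight strips of width $1$ away from the vertices. In each edge, replace the piece at distance between $10$ and $20$ from one endpoint by the above channel, with its legs bent to fit. Then narrow the edge smoothly to width $\eta/4$ where it is within distance $1$ of the boundary of a square $Q_j$.

The result is connected, has $C^\infty$ boundary and is of type $(\eps,\eta)$. The small pocket under the left corner of a valve is counted in the same vertex region as its right leg. For $\nu=1$ the domain is diffeomorphic to a strip. For $\nu=2$ its complement consists of the pairwise disjoint translates of one smooth closed Jordan domain.
\end{exmp}

\subsection{The main result}

\begin{thm}\label{thm:main}
For every density $p$ as above and every $m>0$ there are $\eps,\eta>0$ such that the following holds almost surely in each domain of type $(\eps,\eta)$. The spectrum of $H_\omega$ is pure point, and every eigenfunction satisfies
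\begin{equation}\label{eq:decay}
 \|P_j\psi\|\le C_\psi\eu^{-m|j|},\qquad j\in\Z^\nu .
\end{equation}
Moreover, the spectrum contains a half-line.
\end{thm}

\subsection{Motivation for the decoupling}
The following discussion is heuristic. A billiard ray in $V$ which meets the flat side between the foci does so at every return, and the same is true outside the foci. The two windows are therefore linked only by rays which graze the axis. At frequency $k$ these rays form a beam of width $k^{-1/2}$, which amounts to a bounded number of modes. A window of length $\eps$ disturbs the beam only in a layer of width $(\eps/k)^{1/2}$. The part of the beam which is affected is thus small and independent of $k$.

To express this we call $(F_j)_{j\in\Z^\nu}$ a \emph{partition} if the $F_j$ are operators in $L^2(\Omega)$ with
\[
 0\le F_j\le1,\qquad \sum_jF_j=1,\qquad [F_j,P_l]=0,\qquad F_jP_l=0\ \text{ for }|j-l|>1 .
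\]
The $F_j$ need not be multiplication operators. At energies of order $k^2$ the disorder moves the eigenvalues of the resolvent by an amount of order $k^{-2}$. We therefore look for a partition whose commutators with $T_k$ have trace norm much smaller than $k^{-2}$.

\section{Thin edges and bounded frequencies}\label{sec:low}

For bounded $k$, condition (3) is all we need.

\begin{thm}\label{thm:low}
In a domain of type $(\eps,\eta)$ there is a partition such that
\[
 \|P_l[T_k,F_j]P_{l'}\|_1\le C\eta^{1/2}\qquad\text{for all }j,l,l'\text{ and }k\ge1 .
\]
\end{thm}

\begin{proof}
Let $F_j$ be multiplication by $\chi_j$, where $(\chi_j)$ is a fixed smooth periodic partition of unity and $\chi_j$ equals the indicator of $Q_j$ at distance more than $1$ from $\partial Q_j$. The set $N:=\Omega\cap\operatorname{supp}\nabla\chi_j$ has area at most $C\eta$. From the quadratic form of $H$ we get $[T,\chi_j]=X^*-X$ with $X:=(\nabla T)^*(\nabla\chi_j)T$. Now
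\[
 P_lXP_{l'}=(P_lT^{1/2})\,(\nabla T^{1/2})^*\,\bigl((\nabla\chi_j)T^{2/3}\bigr)\,(T^{1/3}P_{l'}).
\]
The second factor is a contraction, and the third has Hilbert--Schmidt norm at most $C\eta^{1/2}$ by \eqref{eq:HS}. For the outer factors we use
\[
 \|T^{1/2}P_l\|_4^2\le\|T^{1/3}P_l\|_4^2=\|P_lT^{2/3}P_l\|_2\le C .
\]
H\"older's inequality for Schatten norms finishes the proof.
\end{proof}

\section{Valves and high frequencies}\label{sec:high}

The main result of this section uses only conditions (1) and (2).

\begin{thm}\label{thm:high}
There is $k_1(\eps)$ such that for each $k\ge k_1(\eps)$, every domain of type $(\eps,\eta)$ has a partition with
\[
 \|[T_k,F_j]\|_1\le C\eps^{1/4}k^{-2}\qquad\text{for all }j .
\]
\end{thm}

We assume $k\ge1/\eps$ from now on. We identify one valve with $V$ and extend functions on $V$ by zero.

\subsection{The modes of a valve}
In elliptic coordinates the Laplacian is $J^{-1}(\partial_u^2+\partial_v^2)$, and the area element is $J\,du\,dv$, where $J=\sinh^2u+\sin^2v$. Let $H_V$ be the Dirichlet Laplacian of $V$, and put $T_V:=(H_V+k^2)^{-1}$. There is an orthonormal basis of eigenfunctions $\phi_i$ of $H_V$, with eigenvalues $\lambda_i$, and there are real numbers $\kappa_i$ such that
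\begin{equation}\label{eq:sep}
 -\partial_u^2\phi_i=(\lambda_i\sinh^2u+\kappa_i)\phi_i,\qquad
 -\partial_v^2\phi_i=(\lambda_i\sin^2v-\kappa_i)\phi_i .
\end{equation}

This is Mathieu's classical separation of variables. To see completeness, expand an eigenfunction with eigenvalue $\lambda$ in the Dirichlet eigenfunctions of $-\partial_v^2-\lambda\sin^2v$. Each term is again an eigenfunction. Two terms with different $\kappa$ are orthogonal in $L^2(V)$, because both their $u$-factors and their $v$-factors are orthogonal. By odd reflection, each $\phi_i$ is an eigenfunction of the full ellipse, so it is smooth on $\overline V$.

Let $\Pi_+$ and $\Pi_-$ be the orthogonal projections onto the modes with $\kappa_i\ge0$ and $\kappa_i<0$, respectively. For $M\ge1$, let $\Pi_\pm^M$ be the part of $\Pi_\pm$ with $\lambda_i\le M^2k^2$.

Near $\Gamma_+$ we use the coordinates $(t,y)=(v-\pi/2,u)$. Near the two parts of $\Gamma_-$ we use $(1-u,v)$ and $(1-u,\pi-v)$. In each case $J=J_1(t)+J_2(y)$, where $J_1$ is bounded below by a positive constant for $|t|\le1/4$, and $J_2$ is $\sinh^2y$ or $\sin^2y$. Near $\Gamma_\pm$, the modes in the range of $\Pi_\mp$ satisfy
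\begin{equation}\label{eq:wrong}
 -\partial_t^2\phi_i=(\lambda_iJ_1+|\kappa_i|)\phi_i,\qquad
 -\partial_y^2\phi_i=(\lambda_iJ_2-|\kappa_i|)\phi_i .
\end{equation}
Set
\[
 h:=(\eps/k)^{1/2},\qquad D_1:=k^{-1}\partial_t,\qquad D_2:=k^{-1/2}\partial_y .
\]
The \emph{box} at a window segment is the part of $\overline V$ where $|t|\le3\eps$ and $y\le3h$. There are three boxes, and they are disjoint. Note that $3h\le\frac14k^{-1/2}$.

\subsection{Estimates near the windows}

\begin{lem}\label{lem:point}
At every point of a box at $\Gamma_\pm$ we have, for $0\le r,r'\le2$,
\[
 \sum_i|D_1^rD_2^{r'}\phi_i|^2\le Ck^{3/2}M^{2(r+r'+1)},
\]
where the sum runs over the modes in the range of $\Pi_\mp^M$.
\end{lem}

\begin{proof}
Consider
\[
 \mathcal L:=-J^{-1}\bigl((1-kJ_2)D_1^2+(J_1+k^{-1})D_2^2\bigr).
\]
By \eqref{eq:wrong}, the modes in question satisfy $\mathcal L\phi_i=\theta_i\phi_i$ with
\[
 \theta_i=\lambda_i/k^2-|\kappa_i|/k\le M^2 .
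\]
Given a linear combination $f=\sum a_i\phi_i$ of them, put
\[
 \Phi(\sigma):=\sum a_i\eu^{(1-\sigma)\theta_i/M^2}\phi_i,\qquad 0\le\sigma\le1 .
\]
Then $\Phi(1)=f$, $\|\Phi(\sigma)\|\le\eu\|f\|$, and $\partial_\sigma\Phi+M^{-2}\mathcal L\Phi=0$. The equation persists after odd reflection in $y=0$.

Pass to the variables $(Mkt,\ Mk^{1/2}y)$ and consider the disc of radius $1/4$ around the given point. On this disc $|y|\le\frac12k^{-1/2}$, so $kJ_2\le1/2$. The equation is therefore uniformly parabolic, and all derivatives of its coefficients are bounded independently of $k$, $M$ and $\eps$. In a corner box the disc may be cut by the line $t=0$, on which $\Phi$ vanishes.

The standard local estimates for such equations, in the interior and up to a flat Dirichlet boundary \cite[Chs.~III, IV]{LSU}, bound each derivative of $\Phi(1)$ at the centre by the $L^2$ norm of $\Phi$ over the space-time cylinder. Returning to the original variables, we get
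\[
 |D_1^rD_2^{r'}f|\le CM^{r+r'}(M^2k^{3/2})^{1/2}\|f\| .
\]
Taking the supremum over $\|f\|=1$ gives the claim.
\end{proof}

We call $B=a_0+a_1D_1+a_2D_2$ \emph{admissible} at $\Gamma_\pm$ if its coefficients are smooth, are supported in the boxes at $\Gamma_\pm$, and satisfy $|D_1^r(h\partial_y)^{r'}a_n|\le1$ for $r,r'\le1$.

\begin{lem}\label{lem:trace}
If $B$ is admissible at $\Gamma_\pm$, then $\|B\Pi_\mp^M\|_1\le C\eps^{5/4}kM^3$.
\end{lem}

\begin{proof}
It suffices to treat one box. Let $\mathcal S$ be the Hilbert space of functions on the box with squared norm
\[
 \sum_{r,r'\le1}\bigl\|(M^{-1}D_1)^r(M^{-1}h\partial_y)^{r'}f\bigr\|^2_{L^2(dt\,dy)} .
\]
Products of cosines form an orthogonal basis of both $\mathcal S$ and $L^2(dt\,dy)$. Using them, we find that the embedding of $\mathcal S$ into $L^2(dt\,dy)$ has squared Hilbert--Schmidt norm at most
\[
 (1+6\eps kM)(1+3M)\le C\eps kM^2 .
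\]
On the other hand, $h\partial_y=\eps^{1/2}D_2$, and the box has area at most $C\eps h$. By Lemma~\ref{lem:point}, the squared Hilbert--Schmidt norm of $B\Pi^M_\mp\colon L^2(V)\to\mathcal S$ is at most
\[
 C\eps h\,k^{3/2}M^4=C\eps^{3/2}kM^4 .
\]
The trace norm is bounded by the product of the two Hilbert--Schmidt norms.
\end{proof}

\subsection{The transition operators}
Fix an even smooth function $\vartheta\colon\R\to[0,1]$ which equals $1$ on $[-2,2]$ and is supported in $(-3,3)$. Let $\zeta_\pm$ be $\vartheta(t/\eps)\vartheta(y/h)$ in the boxes at $\Gamma_\pm$ and zero elsewhere in $\overline V$. Define on $\overline V$
\[
 s_\pm:=\sin(\tfrac\pi2\zeta_\pm),\qquad c_\pm:=\cos(\tfrac\pi2\zeta_\pm),\qquad c:=c_+c_- .
\]
Then $s_+^2+s_-^2+c^2=1$. The function $c$ vanishes near the windows, and its normal derivative vanishes on $\partial V$. We put
\[
 Y_\pm:=[-\Delta,c_\pm],\qquad Y:=Y_++Y_-=[-\Delta,c].
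\]
These first order operators are skew-symmetric on $H^1_0(\Omega)$, and their coefficients vanish near the windows. For large $k$,
\begin{equation}\label{eq:YT}
 \|Y_\pm T\|\le C(h^{-1}k^{-1}+h^{-2}k^{-2})\le1 .
\end{equation}
The same bound holds for the closure of $TY_\pm$.

\begin{lem}\label{lem:leak}
The operators $\Theta_\pm:=TY_\pm T_V\Pi_\mp$ satisfy
\[
 \|\Theta_\pm\|_1\le C\eps^{1/4}k^{-2}+C_\eps k^{-5/2}.
\]
\end{lem}

\begin{proof}
The function $Y_\pm\phi_i$ is smooth on $\overline V$ and vanishes near the windows. It also vanishes on $\partial V$, since $\nabla c_\pm$ is tangential there. It therefore belongs to $\dom H$. With $Y'_\pm:=[-\Delta,Y_\pm]$ we have
\[
 (H+k^2)Y_\pm\phi_i=(\lambda_i+k^2)Y_\pm\phi_i+Y'_\pm\phi_i .
\]
Applying $T$, we obtain
\begin{equation}\label{eq:second}
 TY_\pm T_V\phi_i=(\lambda_i+k^2)^{-2}\,(Y_\pm-TY'_\pm)\phi_i .
\end{equation}

Explicitly,
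\[
 Y_\pm=-J^{-1}\bigl(2k(\partial_tc_\pm)D_1+2k^{1/2}(\partial_yc_\pm)D_2+\partial_t^2c_\pm+\partial_y^2c_\pm\bigr).
\]
Since $h^{-2}=k/\eps\ge\eps^{-2}$, this is $Ck/\eps$ times an admissible operator. By Lemma~\ref{lem:trace},
\begin{equation}\label{eq:first}
 \|Y_\pm\Pi_\mp^M\|_1\le C\eps^{1/4}k^2M^3 .
\end{equation}

To estimate $Y_\pm'$, we fix $\eps$. Call a function of $(t,k^{1/2}y)$ on a box tame if all its derivatives in these variables are bounded uniformly in $k$. The function $J^{-1}$ and the coefficients of $k^{-1}Y_\pm$ are tame. If $a$ is tame, then so are $kD_1a$ and $D_2a$. Moreover, $kD_2(J^{-1})$ is tame, because $J_2$ vanishes to second order at $0$. Now
\[
 -\Delta=-k^2J^{-1}D_1^2-kJ^{-1}D_2^2 .
\]
In the commutator of the first term with $Y_\pm$, every summand gains a factor $k^{-1}$ by the above. Hence $k^{-2}Y'_\pm$ is a second order operator in $D_1,D_2$ with tame coefficients. We can thus write
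\[
 Y'_\pm=C_\eps k^2(B_0+D_1B_1+D_2B_2),
\]
where the $B_n$ are admissible and their coefficients vanish near the windows.

If $f$ lies in the range of $B_n\Pi_\mp^M$ and $g\in H_0^1(\Omega)$, then $f\overline g$ vanishes on the boundary of each box. Integration by parts and $\|\nabla T\|\le k^{-1}$ therefore give
\[
 \|TD_1f\|\le Ck^{-2}\|f\|,\qquad \|TD_2f\|\le Ck^{-3/2}\|f\| .
\]
Together with Lemma~\ref{lem:trace} this yields
\begin{equation}\label{eq:remainder}
 \|TY'_\pm\Pi_\mp^M\|_1\le C_\eps k^{3/2}M^3 .
\end{equation}

Finally, split $\Pi_\mp$ into $\Pi_\mp^1$ and the blocks $\Pi_\mp^M-\Pi_\mp^{M/2}$, $M=2,4,8,\dots$ On the block with index $M$ we have $(\lambda_i+k^2)^{-2}\le16(Mk)^{-4}$. By \eqref{eq:second}--\eqref{eq:remainder}, this block contributes at most
\[
 M^{-1}\bigl(C\eps^{1/4}k^{-2}+C_\eps k^{-5/2}\bigr)
\]
to the trace norm. Summing over $M$ completes the proof.
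\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
On each valve define
\[
 F_\pm:=s_\pm^2+c\,\Pi_\pm c .
\]
These operators are non-negative, and their sum is the identity of $L^2(V)$. Let $F_j$ be the identity on $L^2(X_j)$. On each adjacent valve let it be $F_+$ or $F_-$, according to which window meets $X_j$. Let it be zero elsewhere. Since each valve lies in a single square, $(F_j)$ is a partition.

We have $F_j=\chi+\sum c\,\Pi_\pm c$, with one summand for each adjacent valve. Here $\chi$ equals $1$ on $X_j$, equals $s_\pm^2$ on the adjacent valves, and vanishes elsewhere. It is smooth on $\Omega$ and locally constant outside the boxes, and $[T,\chi]=-T[H,\chi]T$. Hence $[T,F_j]$ is a sum of at most four contributions, one from each valve. We compute one with the sign $+$; the other case is symmetric.

Since $s_+^2=1-c_+^2$, the contribution of $\chi$ is $T(Y_+c+cY_+)T$. By condition (1), multiplication by $c$ maps $\dom H$ into $\dom H_V$ and conversely. Therefore
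\[
 Tc-cT_V=-TYT_V,\qquad cT-T_Vc=T_VYT .
\]
As $\Pi_+$ commutes with $T_V$, it follows that
\[
 [T,c\,\Pi_+c]=-TYT_V\Pi_+c-c\,\Pi_+T_VYT .
\]
The total contribution of the valve is thus $X-X^*$, where
\begin{align*}
 X&:=TY_+cT-TYT_V\Pi_+c\\
  &=TY_+(cT-T_Vc)+(\Theta_+-\Theta_-)c\\
  &=TY_+T_VY_+T+TY_+T_VY_-T+(\Theta_+-\Theta_-)c .
\end{align*}
The first term in the last line is self-adjoint and drops out of $X-X^*$. Inserting $\Pi_++\Pi_-$ in the second term, we find
\[
 TY_+T_VY_-T=\Theta_+\,Y_-T-TY_+\,\Theta_-^* .
\]
By \eqref{eq:YT} we get $\|X-X^*\|_1\le4\|\Theta_+\|_1+4\|\Theta_-\|_1$. The theorem follows from Lemma~\ref{lem:leak}.
\end{proof}

\section{Localization}\label{sec:loc}

Both decoupling results will be used through one criterion.

\begin{thm}\label{thm:crit}
Given $p$ and $m\ge1$, there are $\delta>0$ and $k_2\ge1$ with the following property. Let $k\ge k_2$ and $\lambda_*\le E<k^2$, and suppose that some partition satisfies
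\begin{equation}\label{eq:hyp}
 \|P_l[T_k,F_j]P_{l'}\|_1\le\delta Ek^{-4}\qquad\text{for all }j,l,l' .
\end{equation}
Then almost surely the spectrum of $H_\omega$ in $I:=[E,k^2]$ is pure point, and the corresponding eigenfunctions satisfy $\|P_j\psi\|\le C_\psi\eu^{-m|j|/7}$.
\end{thm}

\subsection{Reduction to a lattice model}
For $\lambda\in I$ put
\[
 \beta_j:=(\lambda\omega_j+k^2)^{-1},\qquad\beta:=\sum_j\beta_jP_j .
\]
Expressed in the variable $\omega_j$, the density of $\beta_j$ is $p(\omega_j)(\lambda\omega_j+k^2)^2/\lambda$. Its total variation is at most $C_pk^4/E$.

Suppose that $\psi$ satisfies \eqref{eq:gen}. We take $g=Tf$ with $f$ of compact support, which is allowed by \eqref{eq:tail}. This shows that $\xi:=\beta^{-1}\psi$ satisfies
\begin{equation}\label{eq:BS}
 \psi=T\xi,\qquad(\beta-T)\xi=0 .
\end{equation}
In particular, $\psi$ is an eigenfunction as soon as it belongs to $L^2(\Omega)$.

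Write $K_j^{ll'}:=P_l[T,F_j]P_{l'}$, $d:=|j-l|+|j-l'|$ and $b:=m+2$. The operator $K_j^{ll'}$ vanishes unless $|j-l|\le1$ or $|j-l'|\le1$. If it is non-zero and $d\ge4$, then $|l-l'|\ge d/2$, and \eqref{eq:tail} gives $\|K_j^{ll'}\|_1\le C\eu^{-kd/4}$. Once $\delta$ has been fixed, we choose $k_2\ge2m$ so large that this bound is at most $\delta\lambda_*k^{-4}\eu^{-(b+1)d}$ for all $k\ge k_2$ and $d\ge4$. With \eqref{eq:hyp} we then have, in all cases,
\[
 \|K_j^{ll'}\|_1\le\delta Ek^{-4}\eu^{(b+1)(3-d)} .
\]

Define non-negative operators on $P_lL^2(\Omega)$ by
\[
 S_l:=\gamma P_lT^2P_l+\sum_{j,l'}\eu^{b(|j-l|+|j-l'|)}\,|K_j^{l'l}|,\qquad W_l:=S_l^{1/2}.
\]
By \eqref{eq:HS}, we can take $\gamma>0$ so small that $\tr S_l\le C_m\delta Ek^{-4}$ for all $l$. The operators $W_l$ depend neither on $\omega$ nor on $\lambda\in I$.

We use the inequality $|\langle Kf,g\rangle|^2\le\langle|K|f,f\rangle\langle|K^*|g,g\rangle$ and the identity $(K_j^{ll'})^*=-K_j^{l'l}$. They give a factorization
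\begin{equation}\label{eq:factor}
 K_j^{ll'}=W_lB_j^{ll'}W_{l'},\qquad\|B_j^{ll'}\|\le\eu^{-b|j-l|-b|j-l'|}.
\end{equation}

By a rectangle we mean a finite product of intervals in $\Z^\nu$. For a rectangle $R$, put $P_R:=\sum_{l\in R}P_l$, and let $G_R$ be the inverse of $P_R(\beta-T)P_R$ on the range of $P_R$. We set
\[
 g_R(n,l):=\|W_nG_RW_l\|=g_R(l,n),\qquad n,l\in R .
\]
These quantities depend only on the $\omega_j$ with $j\in R$. Lemma~\ref{lem:compare} with $S=\sum_{l\in R}S_l$ yields
\begin{equation}\label{eq:wegner}
 \Prob\bigl\{G_R\text{ does not exist, or }\max g_R\ge t\bigr\}\le C_{m,p}\,\delta\,|R|^2/t .
\end{equation}
The frequency has disappeared from this estimate.

\subsection{Induction on scales}
For real $L\ge2$, let $\Lambda_L(n):=\{l\mid|l-n|\le L\}$ and $m_L:=m+L^{-1/8}$. We call a site $n$ \emph{$L$-good} if, for every rectangle $R\subset\Lambda_L(n)$, the operator $G_R$ exists and
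\[
 g_R(l,l')\le\exp\bigl(L^{3/4}-m_L|l-l'|\bigr)\qquad\text{for all }l,l'\in R .
\]
Otherwise $n$ is \emph{$L$-bad}.

\begin{lem}\label{lem:step}
Let $R$ be a rectangle or $R=\Z^\nu$, let $n\in R$ be $\ell$-good, and put $R':=R\cap\Lambda_\ell(n)$. Suppose that $\xi=P_R\xi$, that $\|P_l\xi\|$ is polynomially bounded in $l$, and that $P_{R'}(\beta-T)\xi=0$. Then $a(l):=\|W_lP_l\xi\|$ satisfies
\begin{equation}\label{eq:step}
 a(n)\le C\eu^{\ell^{3/4}}\sum_{|j-n|>\ell-1}\eu^{-m_\ell|j-n|}\sum_{l'}\eu^{-b|j-l'|}a(l').
\end{equation}
\end{lem}

\begin{proof}
The operator $F:=\sum_{|j-n|\le\ell-1}F_j$ commutes with $\beta$ and with all $P_l$. It satisfies $P_nF=P_n$ and $F\xi=P_{R'}F\xi$. Since $\sum_jF_j=1$, we have
\[
 P_{R'}(\beta-T)F\xi=-P_{R'}[T,F]\xi=\sum_{|j-n|>\ell-1}\ \sum_{l\in R'}\sum_{l'}K_j^{ll'}\xi .
\]
Apply $W_nG_{R'}$ and use \eqref{eq:factor}. The sum over $l$ is estimated by
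\[
 \sum_l\eu^{-m_\ell|n-l|-b|l-j|}\le C\eu^{-m_\ell|n-j|},
\]
which holds because $b\ge m_\ell+1$.
\end{proof}

\begin{lem}\label{lem:msa}
There are $L_0=L_0(m)$ and $\delta=\delta(m,p)>0$ such that
\[
 \Prob\{n\text{ is }L\text{-bad}\}\le L^{-16}
\]
for all $\lambda\in I$, all sites $n$ and all $L\ge L_0$.
\end{lem}

\begin{proof}
We choose $L_0$ large enough for the inequalities in the induction step below. Then we choose $\delta$ with $C_{m,p}\delta\le1$ and so small that \eqref{eq:wegner}, with $t=\eu^{-2(m+1)L}$, gives the claim for $L_0\le L\le L_0^{3/2}$.

Now let $L>L_0^{3/2}$, and assume the claim at the scale $\ell:=L^{2/3}$. Consider the following two conditions in the box $\Lambda_L(n)$.
\begin{enumerate}
\item[(a)] For each rectangle $R$ in the box, $G_R$ exists and $g_R\le\eu^{\sqrt L}$.
\item[(b)] Any two $\ell$-bad sites of the box are at distance at most $2\ell$.
\end{enumerate}
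By \eqref{eq:wegner}, condition (a) fails with probability at most $(3L)^8\eu^{-\sqrt L}$. By independence, (b) fails with probability at most $(3L)^4\ell^{-32}=81L^{-52/3}$. The sum of these bounds is at most $L^{-16}$. It remains to show that (a) and (b) make $n$ an $L$-good site.

By (b), there is a site $n_0$ within distance $2\ell$ of all $\ell$-bad sites of the box. Fix a rectangle $R$ in the box and $l\in R$, and put
\[
 \Phi_l(n'):=\eu^{m_L|n'-l|}g_R(n',l),\qquad n'\in R .
\]
Suppose that $|n'-l|>\ell$ and $|n'-n_0|>2\ell$. Then Lemma~\ref{lem:step} applies at $n'$ to $\xi=G_RW_lf$ for every $f$. By the triangle inequality it gives
\[
 \Phi_l(n')\le C\eu^{\ell^{3/4}}\sum_{|j|>\ell-1}\eu^{-(m_\ell-m_L)|j|}\ \max\Phi_l\le\tfrac12\max\Phi_l,
\]
since $m_\ell-m_L\ge\frac12\ell^{-1/8}$. Hence $\Phi_l$ attains its maximum at a site $n'$ with $|n'-l|\le\ell$ or $|n'-n_0|\le2\ell$.

If $|l-n_0|\le2\ell$, both alternatives give $|n'-l|\le4\ell$, and (a) implies
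\begin{equation}\label{eq:max}
 \max\Phi_l\le\exp\bigl(4(m+1)\ell+\sqrt L\bigr).
\end{equation}
For general $l$, the first alternative gives \eqref{eq:max} in the same way. In the second alternative we use the symmetry $\Phi_l(n')=\Phi_{n'}(l)$ and apply the case already proved to $\Phi_{n'}$. So \eqref{eq:max} holds for all $l$. Its right-hand side is at most $\exp(L^{3/4})$, and therefore $n$ is $L$-good.
\end{proof}

\subsection{Spectral averaging}

\begin{lem}\label{lem:average}
Fix $j$, a function $f=P_jf$ in $L^2(\Omega)$, all $\omega_l$ with $l\ne j$, and a Borel set $\mathcal N\subset I$ of Lebesgue measure zero. For almost every $\omega_j$, the spectral measure of $H_\omega$ in the vector $f$ vanishes on $\mathcal N$.
\end{lem}

\begin{proof}
Choose $[r_1,r_2]\subset(0,\infty)$ with $\operatorname{supp}p$ in its interior. Let $\rho^w$ be $\rho_\omega$ with $\omega_j$ replaced by $w$. For $\Lambda$ with $\operatorname{Re}\Lambda>0$ and $\operatorname{Im}\Lambda>0$, put
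\[
 \Psi(w):=\langle(H-\Lambda\rho^w)^{-1}f,f\rangle .
\]
For $w$ in the closed upper half-disc over $[r_1,r_2]$, the function $\operatorname{Im}(\Lambda\rho^w)$ is bounded below by a positive constant. On $Q_j$ it is at least $\operatorname{Re}\Lambda\operatorname{Im}w$. Hence $\Psi$ is analytic there, and
\[
 |\Psi(w)|\le\frac{\|f\|^2}{\operatorname{Re}\Lambda\,\operatorname{Im}w}.
\]
On the semicircle we have $|w-r_1||w-r_2|=(r_2-r_1)\operatorname{Im}w$. Cauchy's theorem therefore gives
\[
 \Bigl|\int_{r_1}^{r_2}(w-r_1)(r_2-w)\Psi(w)\,dw\Bigr|\le\frac{C_p\|f\|^2}{\operatorname{Re}\Lambda}.
\]
For real $w$, the function $w^2\Psi(w)$ is the Stieltjes transform, at $\Lambda$, of the spectral measure in question. So the average of these measures with weight $w^{-2}(w-r_1)(r_2-w)$ has a Poisson integral which is locally bounded over $(0,\infty)$. The average is thus absolutely continuous there, and it vanishes on $\mathcal N$.
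\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $\mathcal N_\omega$ be the set of $\lambda\in I$ for which infinitely many sites $n$ are $(|n|/2)$-bad. This condition is jointly measurable in $(\lambda,\omega)$. By Lemma~\ref{lem:msa}, the Borel--Cantelli lemma and Fubini's theorem, $\mathcal N_\omega$ almost surely has Lebesgue measure zero.

The set $\mathcal N_\omega$ does not change when a single $\omega_j$ is changed. We apply Lemma~\ref{lem:average} to every $j$ and to a countable dense set of functions in $P_jL^2(\Omega)$. It follows that, almost surely, the spectral projection of $H_\omega$ onto $\mathcal N_\omega$ is zero.

Let $\lambda\in I\setminus\mathcal N_\omega$, let $\psi$ be as in \eqref{eq:gen}, and let $\xi$ be as in \eqref{eq:BS}. For large $|n|$, Lemma~\ref{lem:step} applies with $R=\Z^\nu$ and $\ell=|n|/2$. Since $a$ is polynomially bounded, it gives $a(n)\le C_\psi\eu^{-m|n|/3}$. Next,
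\[
 \|P_n\psi\|\le\sum_l\|P_nTP_l\xi\| .
\]
For $|l-n|\le|n|/2$ we use $\|TP_l\xi\|\le\gamma^{-1/2}a(l)$. For the other $l$ we use \eqref{eq:tail} and $k\ge2m$. This yields $\|P_n\psi\|\le C_\psi\eu^{-m|n|/7}$. In particular, $\psi$ is an eigenfunction.

Thus every $\lambda\in I$ outside a set with zero spectral projection is an eigenvalue. There are only countably many eigenvalues, so the spectrum in $I$ is pure point. No eigenvalue lies in $\mathcal N_\omega$, and so the decay estimate holds for all eigenfunctions with eigenvalue in $I$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $m\ge1$. Take $\delta$ and $k_2$ from Theorem~\ref{thm:crit} with $7m$ in place of $m$. We choose the parameters in three steps.

First, choose $\eps$ so that the bound in Theorem~\ref{thm:high} is at most $\delta k^{-2}/4$. Second, fix $k_0\ge\max\{k_1(\eps),k_2,2\sqrt{\lambda_*}\}$. Then \eqref{eq:hyp} holds with $E=k^2/4$ for $k=2k_0,4k_0,\dots$, whatever the value of $\eta$. Third, choose $\eta$ so that the bound in Theorem~\ref{thm:low} is at most $\delta\lambda_*k_0^{-4}$. Then \eqref{eq:hyp} also holds with $k=k_0$ and $E=\lambda_*$.

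The corresponding intervals form a countable cover of $[\lambda_*,\infty)$. This proves that the spectrum is pure point and that \eqref{eq:decay} holds.

It remains to find a half-line in the spectrum. Since $p$ has bounded variation, the support of the law contains an interval $[r,r']$ with $r<r'$. Almost surely, for each rational $w$ in this interval there are arbitrarily large boxes on which $\rho_\omega$ is arbitrarily close to $w$. Translating compactly supported Weyl sequences of $H$ into these boxes, and using that the spectrum is closed, we get
\[
 \spec H_\omega\supset\bigcup_{r\le w\le r'}w^{-1}\spec H .
\]
A plane wave cut off in a fixed disc of $\Omega$ shows that every $\lambda\ge1$ lies within $O(\sqrt\lambda)$ of $\spec H$. For large $\lambda$, the interval $[r\lambda,r'\lambda]$ therefore meets $\spec H$, and so $\lambda\in\spec H_\omega$.
\end{proof}

\section{Applications}\label{sec:appl}

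Combining Theorem~\ref{thm:main} with Example~\ref{ex:smooth}, we obtain the result announced in the introduction.

\begin{cor}\label{cor:smooth}
Let $p$ and $m$ be given. There is a smooth closed Jordan domain $O$ with pairwise disjoint lattice translates such that, in
\[
 \Omega=\R^2\setminus\bigcup_{j\in\Z^2}(O+100j),
\]
the operator $H_\omega$ almost surely has pure point spectrum. Its eigenvalues are dense in a half-line, and all its eigenfunctions satisfy \eqref{eq:decay}. The same is true in a smooth periodic waveguide diffeomorphic to a strip.
\end{cor}

Because no frequency is excluded, the result applies to every wave of finite energy.

\begin{cor}
In the domains of Corollary~\ref{cor:smooth}, almost surely every finite energy solution of $\rho_\omega\partial_t^2U=\Delta U$ with Dirichlet conditions satisfies
\[
 \lim_{r\to\infty}\ \sup_{t\in\R}\int_{\Omega\cap\{|z|>r\}}\bigl(|\nabla U|^2+\rho_\omega|\partial_tU|^2\bigr)\,dz=0 .
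\]
\end{cor}

\begin{proof}
The claim is clear for finite sums of eigenmodes. These sums are dense in the energy space, and the evolution preserves the energy norm.
\end{proof}

\begin{rem}
Condition (3) was used only for $\lambda\le k_0^2$. Thus valves with sufficiently small windows localize all frequencies above $k_0$, regardless of the shape of the vertex regions. This threshold depends only on $p$ and $m$.
\end{rem}

\begin{rem}
The proof uses the fact that a change of $\rho_\omega$ shifts energies of order $k^2$ by an amount of the same order. A bounded random potential shifts them only by a bounded amount, and our estimates do not cover that case. We also make no claim about Neumann conditions or about three-dimensional domains.
\end{rem}

\end{document}
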